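\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cC}{\mathcal{C}_0}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\uS}{u_{\mathcal{S}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
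\numberwithin{equation}{section}

\title[The zero-radius limit of a massive rigid loop]{A short proof of the zero-radius limit for a massive rigid loop in a 3D perfect fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a rigid tube around a closed curve, moving in a three-dimensional perfect incompressible fluid, when its radius $\eps$ tends to zero while its inertia and the circulation around it stay fixed. Glass, Meyer and Sueur proved that the motion converges, on the whole lifespan of the limit solution, to that of a massive loop driven by a force of Kutta--Joukowski type and coupled to the fluid vorticity. We give a short proof of their theorem under the same assumptions. An integration by parts turns the lift into a volume integral, so that a single energy estimate controls all the coefficients. In Lagrangian variables, the thick and the limit systems are then two Lipschitz ordinary differential equations in the same Banach space, whose vector fields differ by $O(\eps|\log\eps|^{3/2})$. The convergence follows from Gronwall's lemma, with a rate.
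\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with a \textbf{thin rigid loop moving in a 3D perfect incompressible fluid}. The solid is the tube of radius $\eps$ around a smooth closed curve $\cC$. It obeys Newton's laws under the action of the pressure, while the fluid fills the rest of space and obeys the Euler equations. We keep fixed the inertia of the solid, the circulation $\mu$ around the tube and the initial vorticity, which is supported away from $\cC$, and we let $\eps\to0$.

\smallskip
The motion of \textbf{perforated solids with circulation} in an irrotational fluid is a classical subject, see \cite[Chapter VI]{Lamb}. In two dimensions, the limit of a shrinking obstacle was studied in \cite{ILL}, and that of shrinking moving bodies in \cite{GLS,GMuS,GS}; a massive body becomes a point particle accelerated by the Kutta--Joukowski lift. The three-dimensional problem was solved by Glass, Meyer and Sueur \cite{GMS}. They showed that the body-frame velocity $p\in\R^6$ of the limit loop satisfies
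\[
\cM_g\,p'+\Gamma(p)=\mu B^*p+\cD^*,
\]
where the left-hand side is that of a free rigid body, $B^*$ is a skew-symmetric matrix determined by $\cC$, and $\cD^*$ is the force due to the vorticity. The vorticity is transported and stretched by its own Biot--Savart field and by that of a vortex filament of strength $\mu$ on $\cC$. Our purpose is to give a simpler proof of this result, both without vorticity \cite[Theorem 3.3]{GMS} and with vorticity \cite[Theorem 3.7]{GMS}. We do not discuss the example of divergence given in \cite{GMS} for a different scaling of the mass.

\smallskip
A first difficulty is that the lift is an integral, over the surface of the tube, of the tangential velocity, which has size $1/\eps$. In \cite{GMS} this trace is expanded around a planar vortex, and the remainder is controlled by a Rellich-type identity. Here \textbf{the tangential trace is never estimated}. If $f$ is smooth and supported in a region where $\curl u=0$, then
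\begin{equation}\label{key}
\int_{\de\cS^\eps} f\cdot(u\wedge n)\dd\sigma=\int_{\R^3\setminus\cS^\eps}u\cdot\curl f\dd x .
\end{equation}
The lift has the form of the left-hand side, with $f$ independent of $\eps$. Hence it passes to the limit as soon as $u$ converges in $L^1_{\rm loc}$, and one energy estimate is enough for that.

\smallskip
A second difficulty is to reach the full lifespan of the limit solution. In \cite{GMS} this is done through a local Cauchy theory uniform in $\eps$, a compactness argument, and a continuation argument based on tame estimates. Here we write all the systems, for $\eps\ge0$, as \textbf{ordinary differential equations in one Banach space}, and compare their vector fields. Existence, uniqueness, the bound on the lifespan and the convergence all come from this comparison. It also gives, in the presence of vorticity, the rate that is announced in \cite[Remark 3.4]{GMS} for irrotational flows.

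\smallskip
The \textbf{tools are classical}, and only their combination is ours. Identity \eqref{key} expresses that a solid boundary acts as a vortex sheet, see \cite{Saffman}; it plays a role similar to that of the Blasius formula in \cite{GLS}. Lemma~\ref{lem:neumann} is a variant of the trace and energy bounds of \cite[Section 4]{GMS}, see also \cite{MOS}, and Lemma~\ref{lem:normal} is an elementary part of the usual expansion near a vortex filament. The Euler equations were treated as an ordinary differential equation in \cite{EM,BB}, see also \cite[Chapter 4]{MB}. The div--curl argument in Lemma~\ref{lem:BS} comes from \cite{BB}; it is used in \cite{GST} and, with a cutoff like ours, in \cite[Section 10]{GMS}. No result of \cite{GMS} is used in the proofs.

\section{Motion of a thick rigid loop in a perfect fluid}

\subsection{Geometry}
Let $\gamma:\R/L\Z\to\R^3$ be a smooth embedding parametrized by arc length, with image $\cC$ and tangent $\tau=\gamma'$. Let $\kappa$ be the vector measure $\tau\dd s$ on $\cC$, and let $\rho(x):=\dist(x,\cC)$. In the frame of the body, the solid and the fluid occupy
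\[
\cS^\eps:=\{\rho\le\eps\}\quad\text{and}\quad\cF^\eps:=\{\rho>\eps\}.
\]
In particular $\cF^0=\R^3\setminus\cC$. The unit normal $n$ on $\de\cS^\eps$ points out of the fluid.

A smooth orthonormal frame $(\nu_1,\nu_2)$ of the normal bundle gives tubular coordinates
\[
x=\gamma(s)+\rho\, e(s,\theta),\qquad e:=\cos\theta\,\nu_1(s)+\sin\theta\,\nu_2(s).
\]
We fix $\eps_1\in(0,1/4)$ so small that they are valid on $\cS^{2\eps_1}\setminus\cC$ and that $2\eps_1\norm{\gamma''}_\infty\le1/2$. Then, up to the factor $1-\rho\gamma''\cdot e\in[1/2,3/2]$, the volume element is $\rho\dd s\dd\rho\dd\theta$ and the area element of $\de\cS^\eps$ is $\eps\dd s\dd\theta$. We always assume $\eps\le\eps_1$.

For $p=(\ell,\Omega)\in\R^3\times\R^3$, the solid velocity is
\[
\uS(x):=\ell+\Omega\wedge x=\sum_{i=1}^6p_i\zeta_i(x),\qquad \zeta_i:=e_i,\quad \zeta_{i+3}:=e_i\wedge x\quad(1\le i\le3).
\]
We write $[a,b,c]:=a\cdot(b\wedge c)$.

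\subsection{The fluid velocity}
For a compactly supported, divergence-free field or measure $\omega$, the Biot--Savart field
\[
K[\omega](x):=\frac1{4\pi}\int_{\R^3}\omega(y)\wedge\frac{x-y}{|x-y|^3}\dd y=\curl(-\Delta)^{-1}\omega
\]
has divergence $0$ and curl $\omega$. We set $H^*:=K[\kappa]$.

We recall the solvability of the exterior Neumann problem \cite[Chapter 3]{Folland}. For $\eps>0$ and smooth $g$ on $\de\cS^\eps$, there is a unique harmonic function $\phi$ in $\cF^\eps$, smooth up to the boundary and vanishing at infinity, with $\de_n\phi=g$. It satisfies $\phi=O(|x|^{-1})$ and $\nabla\phi=O(|x|^{-2})$. The Kirchhoff potential $\Phi^\eps_i$ corresponds to $g=\zeta_i\cdot n$.

Let $\mu\in\R$, $p\in\R^6$, and let $\omega$ be H\"older continuous, divergence-free and compactly supported in $\cF^\eps$. The fluid velocity $u^\eps$ is the solution, vanishing at infinity, of
\[
\div u^\eps=0,\quad\curl u^\eps=\omega\ \text{ in }\cF^\eps,\qquad u^\eps\cdot n=\uS\cdot n\ \text{ on }\de\cS^\eps,
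\]
whose circulation is $\mu$ along a meridian circle of $\de\cS^\eps$, positively oriented around $\tau$. It is unique: the meridian generates the first homology group of $\cF^\eps$, so the difference of two solutions is the gradient of a solution of the homogeneous Neumann problem. It is given by
\begin{equation}\label{decomp}
u^\eps=u^0+\nabla\phi^\eps,\qquad u^0:=\mu H^*+K[\omega],
\end{equation}
where $\phi^\eps$ solves the Neumann problem with $g=(\uS-u^0)\cdot n$. Indeed, $\curl u^0=\mu\kappa+\omega$, so $u^0$ has circulation $\mu$ by Stokes' formula. We note three properties.
\begin{itemize}
\item The fields $u^0$ and $\nabla\phi^\eps$ are linear in $(\mu,p,\omega)$.
\item For $\mu=0$, $\omega=0$ and $p$ the $i$-th basis vector, $\phi^\eps=\Phi_i^\eps$.
\item The datum $g$ has mean zero, because $\div\uS=0$ in $\cS^\eps$ and $u^0$ is the curl of a smooth field near the closed surface $\de\cS^\eps$.
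\end{itemize}

\subsection{The equations in the body frame}
The mass $m>0$ and the symmetric positive definite inertia matrix $\mathcal J_0$ do not depend on $\eps$. We set
\[
\cM_g:=\begin{pmatrix}m\,\Id_3&0\\0&\mathcal J_0\end{pmatrix},\qquad
\Gamma(p):=\begin{pmatrix}m\,\Omega\wedge\ell\\ \Omega\wedge\mathcal J_0\Omega\end{pmatrix},
\]
and, for $1\le i,j\le 6$,
\begin{gather}
(\cM^\eps_a)_{ij}:=\int_{\cF^\eps}\nabla\Phi_i^\eps\cdot\nabla\Phi_j^\eps\dd x,\qquad
\cB^\eps_{ij}:=\int_{\de\cS^\eps}[\zeta_j,\zeta_i,u^\eps\wedge n]\dd\sigma,\label{defMB}\\
\cD^\eps_i:=\int_{\cF^\eps}\Big([\zeta_i,\omega,u^\eps]-[\omega,u^\eps-\uS,\nabla\Phi_i^\eps]\Big)\dd x.\label{defD}
\end{gather}
The circulation $\mu$ is constant in time, and the unknowns $(p,\omega)$ satisfy
\begin{gather}
(\cM_g+\cM_a^\eps)\,p'+\Gamma(p)=\cB^\eps p+\cD^\eps,\label{solid}\\
\de_t\omega=\curl\big((u^\eps-\uS)\wedge\omega\big).\label{vort}
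\end{gather}
Since both fields are divergence-free, \eqref{vort} is the usual transport equation with stretching. This is the system for which the theorems of \cite{GMS} are stated. There, $u^\eps$ is split into a harmonic field, Kirchhoff potentials and an exterior Biot--Savart field, and $\cB^\eps p$ is split into three terms accordingly; we keep them together. The derivation of \eqref{solid} from Newton's laws is recalled in the Appendix.

\section{The zero-radius limit}

\subsection{General framework}
The \emph{limit system} is \eqref{solid}--\eqref{vort} for $\eps=0$, with the velocity $u^0$ of \eqref{decomp} and the conventions
\begin{equation}\label{limit}
\phi^0=\Phi_i^0=0,\quad \cM_a^0=0,\quad \cB^0=\mu B^*,\quad\text{where}\quad B^*_{ij}:=\int_{\cC}[\zeta_j,\zeta_i,\tau]\dd s .
\end{equation}
Thus $\cD^0=\cD^*:=\big(\int[\zeta_i,\omega,u^0]\dd x\big)_i$. In terms of the area and volume vectors of the curve,
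\begin{equation}\label{Bstar}
B^*=\begin{pmatrix}0&\mathcal A_0\wedge\cdot\\ \mathcal A_0\wedge\cdot&\mathcal V_0\wedge\cdot\end{pmatrix},\qquad
\mathcal A_0:=\frac12\int_{\cC}x\wedge\tau\dd s,\quad \mathcal V_0:=-\frac12\int_{\cC}|x|^2\tau\dd s .
\end{equation}
To check this, use that $\int_{\cC}f\cdot\tau\dd s=\mathcal A_0\cdot\curl f$ for affine $f$, that $(\Omega\wedge x)\wedge(b\wedge x)=[\Omega,b,x]\,x$, and that $\int_{\cC}(x\cdot\tau)\,x\dd s=\mathcal V_0$. For $a,b\in\R^3$ they give
\[
(a,b)\cdot B^*p=\int_{\cC}[\ell+\Omega\wedge x,\,a+b\wedge x,\,\tau]\dd s=[a,\mathcal A_0,\Omega]+[b,\mathcal A_0,\ell]+[b,\mathcal V_0,\Omega].
\]

\begin{rem}
In \cite{GMS} the lower left block of $B^*$ is displayed with a minus sign. This is a misprint. The matrix is stated and used there as a skew-symmetric one, and its entries are obtained from the line integrals in \eqref{limit}; both facts require the sign in \eqref{Bstar}.
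\end{rem}

We fix $\lambda\in\N=\{0,1,\dots\}$ and $r\in(0,1)$, and we set
\[
\delta_\eps:=\eps|\log\eps|^{3/2},\qquad\delta_0:=0 .
\]

\begin{defn}\label{def:sol}
Let $\eps\in[0,\eps_1]$. A solution on $[0,T]$ is a pair $(p,\omega)$, with $p\in C^1([0,T];\R^6)$ and $\omega\in C([0,T]\times\R^3)\cap L^\infty(0,T;C^{\lambda,r}(\R^3))$, such that $\omega(t)$ is divergence-free and supported in a compact subset of $\cF^\eps$ independent of $t$, \eqref{solid} holds, and \eqref{vort} holds in the sense of distributions. A solution on a half-open interval is a solution on each of its compact subintervals.
\end{defn}

For $\eps>0$ the condition on the support only restricts the initial datum, since the flow of a Lipschitz field tangent to $\de\cS^\eps$ cannot bring a point to the boundary in finite time.

\subsection{Case without vorticity}
For $\omega=0$, the system reduces to the ordinary differential equation \eqref{solid} in $\R^6$.

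\begin{thm}[{\cite[Theorem 3.3]{GMS}}]\label{thm:irrot}
Let $\mu\in\R$, $p_0\in\R^6$ and $\omega=0$. The solutions $p^\eps$ of \eqref{solid} and $p^*$ of the limit equation with initial value $p_0$ are global. For all $T>0$ and $k\in\N$, as $\eps\to0$,
\[
p^\eps\to p^*\ \text{ in }C^k([0,T]),\qquad \sup_{[0,T]}\norm{u^\eps-\mu H^*}_{L^2(\cF^\eps)}\to0,
\]
and $u^\eps\to\mu H^*$ in $C^k$ on every compact subset of $\R^3\setminus\cC$, uniformly on $[0,T]$.
\end{thm}

\subsection{Case with vorticity}
The main statement includes the Cauchy theory that it requires.

\begin{thm}[{cf.\ \cite[Proposition 3.6 and Theorem 3.7]{GMS}}]\label{thm:main}
Let $\mu\in\R$, $p_0\in\R^6$, and let $\omega_0\in C^{\lambda,r}(\R^3;\R^3)$ be divergence-free, with compact support in $\R^3\setminus\cC$.
\begin{enumerate}
\item For each $\eps\in[0,\eps_1]$ such that $\supp\omega_0\subset\cF^\eps$, there is a unique maximal solution $(p^\eps,\omega^\eps)$ with initial value $(p_0,\omega_0)$, defined on an interval $[0,T^\eps)$. For $\eps=0$ we write $(p^*,\omega^*)$ and $T^*$.
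\item One has $\liminf_{\eps\to0}T^\eps\ge T^*$. For every $T<T^*$, as $\eps\to0$,
\begin{align}
p^\eps&\to p^*&&\text{in }C^{\lambda+1}([0,T]),\label{cvp}\\
\omega^\eps&\to\omega^*&&\text{weakly-$*$ in }L^\infty(0,T;C^{\lambda,r}(\R^3)),\label{cvw}\\
\omega^\eps&\to\omega^*&&\text{in }C^l([0,T];C^{\lambda-l,r'}(\R^3)),\quad 0\le l\le\lambda,\quad 0<r'<r.\label{cvs}
\end{align}
Moreover $\sup_{[0,T]}|p^\eps-p^*|=O(\delta_\eps)$.
\end{enumerate}
\end{thm}

In particular, \eqref{cvp} implies the weak-$*$ convergence in $W^{\lambda,\infty}(0,T)$ stated in \cite{GMS}.

\subsection{Plan of the proofs}
Section~\ref{sec:asym} contains the only estimate in which the thin geometry matters. Section~\ref{sec:ode} sets up the ordinary differential equation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:irrot} is deduced from it in Section~\ref{sec:irrot}.

\section{Asymptotics of the velocity and of the lift}\label{sec:asym}

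\begin{prop}\label{prop:static}
Let $\eps_0\in(0,\eps_1]$, let $\Sigma\subset\cF^{\eps_0}$ be compact, and let $k\in\N$. There is $C>0$ such that, for all $\eps\in(0,\eps_0]$, all $(\mu,p)$, and all H\"older continuous, divergence-free $\omega$ supported in $\Sigma$,
\[
\norm{\nabla\phi^\eps}_{L^2(\cF^\eps)}+\norm{\nabla\phi^\eps}_{C^k(\Sigma)}+|\cB^\eps-\mu B^*|
\le C\delta_\eps\Big(|\mu|+|p|+\norm{K[\omega]}_{L^\infty(\R^3\setminus\Sigma)}\Big).
\]
In particular $\norm{\nabla\Phi_i^\eps}_{C^k(\Sigma)}\le C\delta_\eps$ and $|\cM_a^\eps|\le C\delta_\eps^2$.
\end{prop}

The proof uses two lemmas, in which the constants depend only on $\cC$ and $\eps_1$.

\begin{lem}\label{lem:neumann}
If $\phi$ solves the Neumann problem in $\cF^\eps$ with a datum $g$ of mean zero, then
$\norm{\nabla\phi}_{L^2(\cF^\eps)}\le C\eps|\log\eps|^{1/2}\norm{g}_{L^\infty}$.
\end{lem}

\begin{proof}
Let $c$ be the mean of $\phi$ over the fixed connected shell $Z:=\{\eps_1<\rho<2\eps_1\}$. In tubular coordinates, for $\eps_1<\rho<2\eps_1$,
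\[
|\phi(s,\eps,\theta)-c|\le|\phi(s,\rho,\theta)-c|+\int_\eps^{2\eps_1}|\nabla\phi|(s,\rho',\theta)\dd\rho' .
\]
We average in $\rho$ and integrate against $\eps\dd s\dd\theta$. This gives
\[
\int_{\de\cS^\eps}|\phi-c|\dd\sigma\le C\eps\Big(\int_Z|\phi-c|\dd x+\int_{\eps<\rho<2\eps_1}\frac{|\nabla\phi|}{\rho}\dd x\Big)\le C\eps|\log\eps|^{1/2}\norm{\nabla\phi}_{L^2(\cF^\eps)},
\]
by the Poincar\'e inequality in $Z$ and the Cauchy--Schwarz inequality. We conclude with Green's formula
$\norm{\nabla\phi}_{L^2(\cF^\eps)}^2=\int_{\de\cS^\eps}(\phi-c)\,g\dd\sigma$.
\end{proof}

\begin{lem}\label{lem:normal}
For $0<\rho\le\eps_1$, one has $|H^*|\le C/\rho$ and $|H^*\cdot e|\le C|\log\rho|$.
\end{lem}

\begin{proof}
We may assume that $x=\gamma(0)+\rho e$, so that
\[
H^*(x)=\frac1{4\pi}\int_{-L/2}^{L/2}\frac{\gamma'(s)\wedge(x-\gamma(s))}{|x-\gamma(s)|^3}\dd s .
\]
Since $\gamma(0)$ is the point of $\cC$ closest to $x$, and $\gamma$ is an embedding,
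\[
|x-\gamma(s)|\ge\max\Big(\rho,\ \tfrac12|\gamma(s)-\gamma(0)|\Big)\ge c\,(\rho+|s|).
\]
This gives the first bound. Next, $\gamma(0)-\gamma(s)=-s\gamma'(s)+O(s^2)$, so
\[
[e,\gamma'(s),x-\gamma(s)]=[e,\gamma'(s),\gamma(0)-\gamma(s)]=O(s^2).
\]
Hence $|H^*\cdot e|\le C\int_0^{L/2}(\rho+s)^{-1}\dd s\le C|\log\rho|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:static}]
Let $N$ be the quantity in parentheses in the statement. On $\de\cS^\eps$ we have $n=-e$, so Lemma~\ref{lem:normal} gives $|(\uS-u^0)\cdot n|\le CN|\log\eps|$. The $L^2$ bound follows from Lemma~\ref{lem:neumann}. The $C^k$ bound follows from it by interior estimates, because $\nabla\phi^\eps$ is harmonic in the fixed open set $\cF^{\eps_0}$.

For the lift, fix $\chi\in C_c^\infty(\R^3\setminus\Sigma)$ equal to $1$ on $\cS^{\eps_0}$, and let $f:=\chi\,\zeta_j\wedge\zeta_i$. As $\omega=0$ on $\supp f$, we have $\div(f\wedge u^\eps)=u^\eps\cdot\curl f$ in $\cF^\eps$, which is \eqref{key}. On the other hand $\curl u^0=\mu\kappa+\omega$ in $\R^3$. Therefore
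\[
\cB^\eps_{ij}=\int_{\cF^\eps}u^\eps\cdot\curl f\dd x,\qquad \mu B^*_{ij}=\mu\int f\cdot\mathrm d\kappa=\int_{\R^3}u^0\cdot\curl f\dd x .
\]
Subtracting,
\[
\cB^\eps_{ij}-\mu B^*_{ij}=\int_{\cF^\eps}\nabla\phi^\eps\cdot\curl f\dd x-\int_{\cS^\eps}u^0\cdot\curl f\dd x .
\]
The first integral is at most $CN\delta_\eps$ in absolute value by the $L^2$ bound. The second is at most $CN\eps$, because $|u^0|\le CN/\rho$ in $\cS^\eps$. The last two assertions of the proposition come from the case $\mu=0$, $\omega=0$.
\end{proof}

\section{The system as an ODE for the flow map}\label{sec:ode}

\subsection{The phase space}
In this section $\mu$ and $\omega_0$ are fixed. We also fix $\eps_0\in(0,\eps_1]$ and a cutoff $\Lambda\in C_c^\infty(\cF^{\eps_0})$ equal to $1$ near $\supp\omega_0$. Let $\Sigma$ be the support of $\Lambda$, and $\cO$ the interior of $\{\Lambda=1\}$. We write $\norm{\cdot}_j$ for the norm of $C^{j,r}(\R^3)$.

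We consider the pairs $y=(p,\eta)$, where $p\in\R^6$ and $\eta-\Id\in C^{\lambda+1,r}(\R^3;\R^3)$ vanishes outside $\Sigma$. They form an affine Banach space, with distance $|p_1-p_2|+\norm{\eta_1-\eta_2}_{\lambda+1}$. The phase space is the union of the open sets
\[
\cU_M:=\big\{(p,\eta):\ |p|<M,\ \ \norm{\eta-\Id}_{\lambda+1}<M,\ \ \inf\det\nabla\eta>1/M\big\},\qquad M>1 .
\]
Such an $\eta$ is a proper local diffeomorphism of $\R^3$, hence a diffeomorphism. It fixes the points outside $\Sigma$, so $\eta(\Sigma)=\Sigma$.

Below, constants may depend on $M$ and on the data fixed above, but not on $\eps\in[0,\eps_0]$. We use the following textbook facts, see \cite[Chapter 4]{GT}, \cite[Chapter 4]{MB} and \cite{Chemin}.
\begin{itemize}
\item[(H1)] $C^{j,r}$ is a Banach algebra, and $\norm{1/f}_j$ is bounded in terms of $\norm f_j$ and $\inf|f|$.
\item[(H2)] On $\cU_M$, one has $\norm{f\circ\eta}_j+\norm{f\circ\eta^{-1}}_j\le C\norm f_j$ for $0\le j\le\lambda+1$.
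\item[(H3)] On $\cU_M$, one has $\norm{f\circ\eta_1-f\circ\eta_2}_{\lambda+1}\le C\norm f_{C^{\lambda+3}}\norm{\eta_1-\eta_2}_{\lambda+1}$.
\item[(H4)] If $z\in C^1(\R^3;\R^3)$ vanishes at infinity, and $\div z$ and $\curl z$ belong to $C^{j,r}$ and vanish outside $\Sigma$, then $\norm z_{j+1}\le C(\norm{\div z}_j+\norm{\curl z}_j)$. This applies to $z=K[\omega]$ for divergence-free $\omega\in C^{j,r}$ supported in $\Sigma$.
\item[(H5)] If $W$ is continuous on $[0,T]\times\R^3$ and bounded in $C^{\lambda+1,r}$, then its flow $\eta$ is such that $t\mapsto\eta(t)-\Id$ is Lipschitz in $C^{\lambda+1,r}$, and $\det\nabla\eta$ has a positive lower bound.
\end{itemize}

We associate with $\eta$ the vorticity given by Cauchy's formula, and its Biot--Savart field in Lagrangian variables:
\[
\omega_\eta:=\Big(\frac{\nabla\eta\,\omega_0}{\det\nabla\eta}\Big)\circ\eta^{-1},\qquad V(\eta):=K[\omega_\eta]\circ\eta .
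\]
The support of $\omega_\eta$ is $\eta(\supp\omega_0)\subset\Sigma$. It is divergence-free, since $\int\omega_\eta\cdot\nabla f=\int\omega_0\cdot\nabla(f\circ\eta)=0$ for every test function $f$.

\subsection{The vector field}
Let $u^\eps$, $\phi^\eps$ and $\cB^\eps$ be computed from $(\mu,p,\omega_\eta)$, and write $f^\flat:=(\Lambda f)\circ\eta$ for any field $f$ defined near $\Sigma$. We define the equation $y'=F^\eps(y)$ by
\begin{equation}\label{ODE}
\left\{
\begin{aligned}
&\eta'=(u^\eps-\uS)^\flat,\\
&(\cM_g+\cM_a^\eps)\,p'=-\Gamma(p)+\cB^\eps p+\widetilde\cD^\eps,
\end{aligned}\right.
\end{equation}
where
\[
\widetilde\cD^\eps_i:=\int_{\R^3}\Big(\big[\zeta_i^\flat,\nabla\eta\,\omega_0,(u^\eps)^\flat\big]-\big[\nabla\eta\,\omega_0,(u^\eps-\uS)^\flat,(\nabla\Phi_i^\eps)^\flat\big]\Big)\dd a .
\]
The right-hand side of the first equation vanishes outside $\Sigma$, as it should.

\begin{prop}\label{prop:ODE}
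On each $\cU_M$, the vector fields $F^\eps$ are bounded and Lipschitz, uniformly in $\eps\in[0,\eps_0]$, and $\norm{F^\eps-F^0}\le C\delta_\eps$.
\end{prop}

We first treat the self-induced velocity, which does not involve $\eps$.

\begin{lem}\label{lem:BS}
On $\cU_M$ one has $\norm{\omega_\eta}_\lambda+\norm{V(\eta)}_{\lambda+1}\le C$. Moreover, with $d:=\norm{\eta_1-\eta_2}_{\lambda+1}$,
\[
\norm{V(\eta_1)-V(\eta_2)}_{\lambda+1}\le Cd,\qquad\norm{\omega_{\eta_1}-\omega_{\eta_2}}_{L^\infty}\le Cd^{\,r}.
\]
\end{lem}

\begin{proof}
The first bound follows from (H1), (H2) and (H4). Let $\omega_i:=\omega_{\eta_i}$, $v_i:=K[\omega_i]$ and $\psi:=\eta_1\circ\eta_2^{-1}$. We have
\[
\psi-\Id=(\eta_1-\eta_2)\circ\eta_2^{-1},\qquad
\omega_1\circ\psi-\omega_2=\Big(\frac{\nabla\eta_1\,\omega_0}{\det\nabla\eta_1}-\frac{\nabla\eta_2\,\omega_0}{\det\nabla\eta_2}\Big)\circ\eta_2^{-1}.
\]
Hence, by (H1) and (H2),
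\begin{equation}\label{psi}
\norm{\psi-\Id}_{\lambda+1}+\norm{\omega_1\circ\psi-\omega_2}_\lambda\le Cd .
\end{equation}
Since $|\omega_1\circ\psi-\omega_1|\le C|\psi-\Id|^r$ and $d\le2M$, this gives the last bound.

Now let $z:=(V(\eta_1)-V(\eta_2))\circ\eta_2^{-1}=v_1\circ\psi-v_2$. Then
\[
\nabla z=\big((\nabla v_1)\circ\psi-\nabla v_2\big)+\big((\nabla v_1)\circ\psi\big)\nabla(\psi-\Id).
\]
The first term contributes $0$ to $\div z$ and $\omega_1\circ\psi-\omega_2$ to $\curl z$. The second term vanishes outside $\Sigma$ and is $O(d)$ in $C^{\lambda,r}$. By \eqref{psi} and (H4), $\norm z_{\lambda+1}\le Cd$, and we conclude with (H2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ODE}]
By \eqref{decomp},
\[
(u^\eps)^\flat=(\Lambda\circ\eta)\,V(\eta)+\mu (H^*)^\flat+(\nabla\phi^\eps)^\flat .
\]
Thus $F^\eps$ is built by sums, products and integration from the matrix $(\cM_g+\cM_a^\eps)^{-1}$, from the terms
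\[
p,\quad\nabla\eta\,\omega_0,\quad\Lambda\circ\eta,\quad V(\eta),\quad(H^*)^\flat,\quad\zeta_i^\flat,
\]
and from the terms
\begin{equation}\label{small}
(\nabla\phi^\eps)^\flat,\quad(\nabla\Phi_i^\eps)^\flat,\quad\cB^\eps-\mu B^* .
\end{equation}
The matrix is bounded and equals $\cM_g^{-1}+O(\delta_\eps^2)$, because $\cM_a^\eps$ is nonnegative and $O(\delta_\eps^2)$. The terms of the first list do not depend on $\eps$. They are bounded and Lipschitz by Lemma~\ref{lem:BS}, (H2) and (H3), the last four with values in $C^{\lambda+1,r}$. By (H1), it remains to show that the terms \eqref{small} are bounded and Lipschitz with constants $C\delta_\eps$.

Outside $\Sigma$ we have $\eta=\Id$, so $K[\omega_\eta]=V(\eta)$ there. We apply Proposition~\ref{prop:static} to $(\mu,p,\omega_\eta)$ and, by linearity, to $(0,p_1-p_2,\omega_{\eta_1}-\omega_{\eta_2})$. Together with Lemma~\ref{lem:BS}, it shows that
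\[
(p,\eta)\longmapsto\big(\Lambda\nabla\phi^\eps,\ \Lambda\nabla\Phi_i^\eps,\ \cB^\eps-\mu B^*\big)\in C^{\lambda+3}\times C^{\lambda+3}\times\R^{6\times6}
\]
is bounded and Lipschitz with constants $C\delta_\eps$. By (H2) and (H3), this remains true in $C^{\lambda+1,r}$ after composing the first two components with $\eta$.
\end{proof}

\subsection{Back to the vorticity}

\begin{lem}\label{lem:equiv}
Let $\eps\in[0,\eps_0]$. The solutions on $[0,T]$ of \eqref{solid}--\eqref{vort} that start from $(p_0,\omega_0)$ and satisfy $\supp\omega(t)\subset\cO$ for all $t$ are exactly the pairs $(p,\omega_\eta)$, where $(p,\eta)$ solves \eqref{ODE}, starts from $(p_0,\Id)$, and satisfies $\eta(t,\supp\omega_0)\subset\cO$ for all $t$.
\end{lem}

\begin{proof}
Start from a solution of either problem; in the second case set $\omega:=\omega_\eta$. Then $\omega$ is continuous in $(t,x)$ and bounded in $C^{\lambda,r}$, by definition or by Lemma~\ref{lem:BS}. So the field $W:=\Lambda(u^\eps-\uS)$ is bounded in $C^{\lambda+1,r}$, and $W$ and $\nabla W$ are continuous in $(t,x)$. The first equation of \eqref{ODE} says that $\eta$ is the flow of $W$; in the first case we define $\eta$ in this way.

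Since $\Lambda=1$ near $\supp\omega$ and $\div\omega=0$, equation \eqref{vort} reads
\[
\de_t\omega+\sum_k\de_k(W_k\,\omega)=(\omega\cdot\nabla)W .
\]
The $C^1$ change of variables $x=\eta(t,a)$ in the weak formulation turns it into
\[
\de_t\widetilde\omega=(\nabla W\circ\eta)\,\widetilde\omega,\qquad\widetilde\omega:=(\det\nabla\eta)\,\omega\circ\eta .
\]
The only solution starting from $\omega_0$ is $\nabla\eta\,\omega_0$. Thus \eqref{vort} is equivalent to $\omega=\omega_\eta$, and the same change of variables then gives $\cD^\eps=\widetilde\cD^\eps$. Finally, in the first case $(p,\eta)$ is a continuous curve in some $\cU_M$ by (H5). As $F^\eps$ is continuous, the integral form of \eqref{ODE} shows that it is a $C^1$ solution in the Banach space.
\end{proof}

\section{Case with vorticity: Proof of Theorem~\ref{thm:main}}\label{sec:main}

\noindent$\bullet$ \emph{Existence and uniqueness.}
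Fix $\eps$. Any compact subset of $\cF^\eps$ lies in $\cO$ for a suitable choice of $\eps_0\ge\eps$ and $\Lambda$: take $\eps_0=\eps$ if $\eps>0$, and $\eps_0$ small if $\eps=0$. By Proposition~\ref{prop:ODE} and the Cauchy--Lipschitz theorem, \eqref{ODE} has a local solution starting from $(p_0,\Id)$. It satisfies $\eta(t,\supp\omega_0)\subset\cO$ for short times, so Lemma~\ref{lem:equiv} gives a solution of \eqref{solid}--\eqref{vort}. Given two solutions on $[0,T]$ with the same data, choose $\Lambda$ so that $\cO$ contains both supports. They come from solutions of the same equation \eqref{ODE}, so they coincide. This proves (1).

\medskip
\noindent$\bullet$ \emph{Lifespan and convergence.}
Fix $T<T^*$. Let $\Sigma_0\subset\R^3\setminus\cC$ be a compact set containing $\supp\omega^*(t)$ for all $t\le T$, and choose $\eps_0$ and $\Lambda$ so that $\Sigma_0\subset\cO$. By Lemma~\ref{lem:equiv}, the limit solution comes from a solution $y^*=(p^*,\eta^*)$ of $y'=F^0(y)$ on $[0,T]$. By compactness, there are $M$ and $0<\alpha<\dist(\Sigma_0,\R^3\setminus\cO)$ such that the closed balls of radius $\alpha$ centered at the points $y^*(t)$ all lie in $\cU_M$.

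Let $y^\eps=(p^\eps,\eta^\eps)$ solve $y'=F^\eps(y)$ with the same initial value. As long as $\norm{y^\eps-y^*}\le\alpha$, Proposition~\ref{prop:ODE} shows that $y^\eps$ can be continued and that
\[
\norm{y^\eps(t)-y^*(t)}\le C\int_0^t\big(\norm{y^\eps-y^*}+\delta_\eps\big)\dd t' .
\]
Gronwall's lemma gives
\begin{equation}\label{rate}
|p^\eps(t)-p^*(t)|+\norm{\eta^\eps(t)-\eta^*(t)}_{\lambda+1}\le CTe^{CT}\delta_\eps .
\end{equation}
For small $\eps$ the right-hand side is less than $\alpha$. Hence $y^\eps$ exists on $[0,T]$, satisfies \eqref{rate} there, and $\eta^\eps(t,\supp\omega_0)\subset\cO$. By Lemma~\ref{lem:equiv}, $T^\eps\ge T$ and $\omega^\eps=\omega_{\eta^\eps}$. Since $T<T^*$ is arbitrary, $\liminf T^\eps\ge T^*$.

By Lemma~\ref{lem:BS} and \eqref{rate}, $\omega^\eps$ is bounded in $L^\infty(0,T;C^{\lambda,r})$ and converges uniformly to $\omega^*$. This gives \eqref{cvw} and, by interpolation, \eqref{cvs} for $l=0$.

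\medskip
\noindent$\bullet$ \emph{Time derivatives.}
Fix $r'\in(0,r)$, and let $Y_j$ be the Banach space of pairs $(p,\omega)$ with $p\in\R^6$ and $\omega\in C^{j,r'}$ divergence-free and supported in $\Sigma$. For small $\eps\ge0$, our solutions satisfy on $[0,T]$
\[
p'=P^\eps(p,\omega),\qquad\de_t\omega=Q^\eps(p,\omega):=\curl\big(\Lambda(u^\eps-\uS)\wedge\omega\big),
\]
where $P^\eps$ is given by \eqref{solid}. As $u^\eps$ and $\cB^\eps$ are affine in $(p,\omega)$, the maps
\[
P^\eps:Y_0\to\R^6\quad\text{and}\quad(P^\eps,Q^\eps):Y_{j+1}\to Y_j
\]
are polynomials of degree at most two. Their coefficients are bounded multilinear maps, by (H1) and (H4) with $r'$ in place of $r$, and they converge in norm as $\eps\to0$, by Proposition~\ref{prop:static}. By the Leibniz rule, these maps send convergent families of $C^l$ curves to convergent families of $C^l$ curves.

We know that $(p^\eps,\omega^\eps)$ converges in $C^l([0,T];Y_{\lambda-l})$ for $l=0$. If this holds for some $l<\lambda$, then the time derivative converges in $C^l([0,T];Y_{\lambda-l-1})$, so it holds for $l+1$. This proves \eqref{cvs}. For $l=\lambda$, the equation $p'=P^\eps(p,\omega)$ then gives \eqref{cvp}. \qed

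\section{The irrotational case: Proof of Theorem~\ref{thm:irrot}}\label{sec:irrot}

For $\omega=0$ and $\eps\ge0$, equation \eqref{solid} is a polynomial differential equation in $\R^6$. The matrix $\cB^\eps$ is skew-symmetric and $\Gamma(p)\cdot p=0$, so $(\cM_g+\cM_a^\eps)p\cdot p$ is conserved. The solutions are therefore global. Theorem~\ref{thm:main} applies to $\omega_0=0$ with every $\lambda$, and gives the convergence of $p^\eps$ in every $C^k([0,T])$. Finally $u^\eps-\mu H^*=\nabla\phi^\eps$, and the remaining assertions follow from Proposition~\ref{prop:static}, with $\Sigma$ an arbitrary compact subset of $\R^3\setminus\cC$. \qed

\section{Appendix. Derivation of the solid equation}

We recall the computation of \cite[Section 2]{GMS} that leads to \eqref{solid}. It explains the model and is not used above. We drop the index $\eps$ and consider a smooth flow with compactly supported vorticity, for which $u$ and $\de_tu$ are $O(|x|^{-2})$. With $\pi$ the pressure and $\beta:=\pi+\frac12|u|^2-u\cdot\uS$, the Euler and Newton equations in the body frame are
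\[
\de_tu+\omega\wedge(u-\uS)+\nabla\beta=0,\qquad\big(\cM_gp'+\Gamma(p)\big)_i=\int_{\de\cS}\pi\,\zeta_i\cdot n\dd\sigma .
\]
The curl of the first one is \eqref{vort}. The function $\beta$ is bounded, and $\nabla\Phi_i=O(|x|^{-3})$ because $\zeta_i\cdot n$ has mean zero. So there is no contribution from infinity when we test the Euler equation against $\nabla\Phi_i$, and we find
\[
\int_{\de\cS}\beta\,\zeta_i\cdot n\dd\sigma=-(\cM_ap')_i-\int_{\cF}[\omega,u-\uS,\nabla\Phi_i]\dd x .
\]
As $\nabla\zeta_i$ is skew-symmetric, $\div\big(\frac12|u|^2\zeta_i-(u\cdot\zeta_i)u\big)=-[\zeta_i,\omega,u]$. Hence
\[
\frac12\int_{\de\cS}|u|^2\,\zeta_i\cdot n\dd\sigma=\int_{\de\cS}(u\cdot\zeta_i)(\uS\cdot n)\dd\sigma-\int_{\cF}[\zeta_i,\omega,u]\dd x .
\]
Combining the two identities,
\[
\int_{\de\cS}\pi\,\zeta_i\cdot n\dd\sigma=-(\cM_ap')_i+\cD_i+\int_{\de\cS}\big((u\cdot\uS)(\zeta_i\cdot n)-(u\cdot\zeta_i)(\uS\cdot n)\big)\dd\sigma .
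\]
The last integrand is $[\uS,\zeta_i,u\wedge n]$, whose integral is $(\cB p)_i$. This is \eqref{solid}.

\end{document}
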